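\documentclass[fleqn,usenatbib]{mnras}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}

\title[Polytropic Dark Matter with Arbitrary Anisotropy]
{Polytropic Dark Matter with Arbitrary Anisotropy: Sharp Limits and Exact
Haloes for NGC~5055}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
Equations of state for dark matter are usually extracted from rotation curves
by assuming that the pressure is isotropic or purely tangential. The second
assumption recently gave an approximate polytrope of index $\gamma=0.91$ for
NGC~5055. We remove both assumptions. For a static spherical halo in general
relativity, we derive a necessary and sufficient condition for a mean-pressure
law to be compatible with a given density and rotation curve under some
anisotropy profile. It yields a sharp limit on the radial range over which a
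polytrope can sustain a flat curve: a factor of $194$ for $\gamma=5/4$, $11.0$
for $\gamma=5/3$ and $3+2\sqrt2$ for $\gamma=2$. For the published velocity law
and dynamical density of NGC~5055, every $\gamma\ge1.3$ is excluded, as is
every $\gamma\le0.7$ if the escape speed at 35~kpc is below
$500\,\mathrm{km\,s^{-1}}$. Every index in $0.9\le\gamma\le1.1$ is realised by
an exact solution of the field equations that obeys all the energy conditions.
In particular, the published law, with its published normalisation, becomes
exact once radial pressure is allowed. We also show that no barotropic law can
hold both in NGC~5055 and in small dwarf galaxies, whatever the anisotropy, and
that the index does not distinguish warm from cold dark matter.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The rotation curve of a spiral galaxy measures its gravitational field over two
or more decades in radius, and the flatness of these curves is the classical
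evidence for dark haloes \citep{Sofue2001}. A halo in equilibrium is held up by
stresses, so the curve also carries information about pressure. This matters
because dark matter candidates predict different polytropic indices $\gamma$.
Degenerate fermions have $\gamma=5/3$, a self-interacting Bose--Einstein
condensate (BEC) has $\gamma=2$ \citep{BH2007b}, and superfluid dark matter has
$\gamma=3$ \citep{Berezhiani2015}.

In general relativity, a static spherical halo has a density $\rho$, a radial
pressure $p_r$ and a tangential pressure $p_t$. The rotation curve and the
field equations give only two relations among them. The third can in principle
come from lensing \citep{Faber2006}, but it is normally assumed. One choice is
isotropy \citep{Barranco2015,Perkovic2023}. Another is $p_r=0$, which defines
the Einstein cluster \citep{Einstein1939,BH2007a,SCR2026}.

\citet[hereafter SHR]{SHR2026} applied the second choice to NGC~5055. They
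fitted $p_t=K\rho^\gamma$ with $\gamma=0.91$ and $K=4.63\times10^{-8}$,
rejected $\gamma=2$ and $\gamma=-1$ by goodness of fit, and associated the
result with warm dark matter. They noted that the law is only approximate, since
$K$ drifts by about a factor of two across the halo. They left open the effect
of the stress prescription and the universality of $K$.

In this work we let the anisotropy be an arbitrary function of radius. We
characterise all the equations of state compatible with a given density and
rotation curve, and solve the problem in closed form for power-law haloes. For
NGC~5055 this replaces the approximate fit by exact solutions, extends the
rejection of two indices to two half-lines, and answers the universality
question in the negative. All numerical values are hand evaluations of explicit
formulae, and the integrals are bounded rather than estimated.

The paper is arranged as follows. Section~\ref{sec:fit} collects the properties
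of the fitted curve. Section~\ref{sec:theory} derives the general criterion and
the limit on flat curves. Section~\ref{sec:phys} applies the criterion to
NGC~5055. Section~\ref{sec:wdm} discusses earlier work and the nature of the
dark matter, and Section~\ref{sec:concl} concludes.

\section{Fitted Rotation Curve and Density of NGC~5055}
\label{sec:fit}

In numerical work we measure radii in kpc and speeds in units of
$100\,\mathrm{km\,s^{-1}}$. On the observed range $I=[0.1,35]$, the fit of SHR
is
\begin{equation}
v=a r e^{-br}+c\,(1-e^{-dr}),
\label{eq:fit}
\end{equation}
with $a=0.159677$, $b=0.159270$, $c=1.775184$ and $d=6.337593$. The weak-field
mass and density, $M$ and $D=4\pi G\rho$, are
\begin{equation}
M=rv^2,\qquad D=\frac{M'}{r^2}=\frac{vw}{r^2},\qquad w\equiv v+2rv'.
\label{eq:MD}
\end{equation}
Terms in $e^{-dr}$ are below $10^{-14}$ beyond $r_p=1/b=6.279$ and are dropped
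there. The speed then rises up to $r_p$ and falls beyond it.

With $\xi=br$, $\eta=dr$ and $v_0=a/b$, differentiation gives
\begin{align}
w&=v_0\xi(3-2\xi)e^{-\xi}+c\,[1+(2\eta-1)e^{-\eta}],\label{eq:w}\\
w-rw'&=v_0\xi^2(5-2\xi)e^{-\xi}\nonumber\\
&\quad+c\,[1+(2\eta^2-\eta-1)e^{-\eta}].\label{eq:ww}
\end{align}
The first term of Equation~(\ref{eq:w}) has its maximum at $\xi=1/2$ and its
minimum at $\xi=3$. On $I$ the second is at least $c$, and it peaks at
$\eta=3/2$. Treating $r\le1$ and $r\ge1$ separately for the bound on $vw$, and
using $\xi(\xi-1)e^{-\xi}<0.31$, we obtain
\begin{equation}
w>1.325,\qquad vw\le5.6,\qquad 1-w/v<0.35
\label{eq:bounds}
\end{equation}
on $I$. The last term of Equation~(\ref{eq:ww}) is positive because
$e^\eta>1+\eta$. The first is negative only for $\xi>5/2$, where its magnitude
is below $0.91v_0<c$. Hence $w/r$ decreases. So does $v/r$, and therefore $D$
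is positive and strictly decreasing.

We shall also need
\begin{equation}
J(r)=\int_{0.1}^{r}v^2\,\dd M.
\end{equation}
Replacing $v^2$ in each cell of Table~\ref{tab:nodes} by its smaller or larger
end value gives the bounds $J_-$ and $J_+$. Differences of $J_\pm$ between nodes
bound the corresponding differences of $J$. Inside a cell, the lower bound
obtained in this way for $J/M$ is monotonic in $M$. Thus $J/M$ is at least the
smaller end value of $J_-/M$, and in particular
\begin{equation}
\frac JM\ge1.63\ \ (r\ge0.4),\qquad \frac JM\ge3.72\ \ (r\ge r_p).
\label{eq:JM}
\end{equation}

\begin{table*}
\centering
\caption{Values derived from Equation~(\ref{eq:fit}). The last column is the
SHR law, Equation~(\ref{eq:SHR}).}
\label{tab:nodes}
\begin{tabular}{cccccccc}
\hline
$r$ & $v^2$ & $w$ & $M$ & $D$ & $J_-$ & $J_+$ & $\sigma_{\rm S}^2$\\
\hline
0.1 & 0.7208 & 2.074 & 0.0721 & 176.07 & 0 & 0 & 2.773\\
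0.2 & 1.7066 & 2.633 & 0.3413 & 86.00 & 0.194 & 0.459 & 2.957\\
0.3 & 2.4201 & 2.651 & 0.7260 & 45.82 & 0.851 & 1.391 & 3.130\\
0.4 & 2.8710 & 2.520 & 1.1484 & 26.69 & 1.873 & 2.603 & 3.286\\
0.5 & 3.1480 & 2.383 & 1.5740 & 16.91 & 3.095 & 3.943 & 3.423\\
0.6 & 3.3221 & 2.281 & 1.9932 & 11.55 & 4.414 & 5.336 & 3.543\\
0.8 & 3.5212 & 2.186 & 2.8170 & 6.409 & 7.151 & 8.236 & 3.736\\
1 & 3.6413 & 2.177 & 3.6413 & 4.154 & 10.05 & 11.24 & 3.885\\
1.5 & 3.8560 & 2.253 & 5.7840 & 1.967 & 17.86 & 19.50 & 4.155\\
2 & 4.0297 & 2.324 & 8.0595 & 1.166 & 26.63 & 28.67 & 4.355\\
3 & 4.2942 & 2.383 & 12.883 & 0.5486 & 46.07 & 49.38 & 4.661\\
$r_p$ & 4.5968 & 2.144 & 28.861 & 0.1166 & 114.7 & 122.8 & 5.358\\
10 & 4.4097 & 1.715 & 44.097 & 0.03601 & 181.9 & 192.9 & 5.956\\
15 & 3.9795 & 1.385 & 59.692 & 0.01228 & 243.9 & 261.6 & 6.561\\
25 & 3.4212 & 1.406 & 85.530 & 0.004160 & 332.3 & 364.5 & 7.233\\
35 & 3.2270 & 1.602 & 112.95 & 0.002350 & 420.8 & 458.2 & 7.614\\
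\hline
\end{tabular}
\end{table*}

\section{Theoretical Modelling}
\label{sec:theory}

\subsection{Spacetime Structure and Field Equations}

In geometric units the line element is
\begin{equation}
\dd s^2=-e^{2\Phi}\dd t^2+\frac{\dd r^2}{1-2m/r}+r^2\dd\Omega^2 .
\end{equation}
Circular geodesics have speed $v^2=r\Phi'$ relative to static
observers.\footnote{SHR write $f'=v^2/r$ for $f=e^{2\Phi}$. We use the geodesic
relation $f'/f=2v^2/r$.} For total density $\rho$ and radial pressure $p_r$, the
$tt$ and $rr$ field equations are
\begin{equation}
m'=4\pi r^2\rho,\qquad (1+2v^2)\,m=rv^2-4\pi r^3p_r .
\label{eq:einstein}
\end{equation}
The angular equations then follow from the conservation law
\begin{equation}
rp_r'=-(\rho+p_r)v^2+2(p_t-p_r).
\label{eq:tov}
\end{equation}
Equation~(\ref{eq:tov}) also holds separately for any component that interacts
with the rest only through gravity. Sections~\ref{sec:crit} and \ref{sec:flat}
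use only this equation, so they apply to the dark matter alone as well as to
the total fluid.

We impose the equation of state on the mean pressure $P=(p_r+2p_t)/3$, as do
\citet{Faber2006}. For non-relativistic particles, $\sigma^2=3P/\rho$ is the
mean square speed. A polytrope is defined by
\begin{equation}
p_r+2p_t=2K\rho^\gamma,\qquad K>0.
\label{eq:poly}
\end{equation}
This is the law of SHR when $p_r=0$, and an ordinary polytrope when $p_r=p_t$.
Our only assumption about the separate stresses is
\begin{equation}
p_r\ge0,\qquad p_t\ge0,
\label{eq:pos}
\end{equation}
which holds for every gas of particles, collisional or not.

We introduce
\begin{equation}
(Y,\,T,\,W)=4\pi e^\Phi r^3\,(p_r,\ 3P,\ \rho v^2).
\end{equation}
Since $r(e^\Phi r^3)'=(3+v^2)e^\Phi r^3$, Equations~(\ref{eq:tov}) and
(\ref{eq:pos}) become, without approximation,
\begin{equation}
rY'=T-W,\qquad 0\le Y\le T.
\label{eq:master}
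\end{equation}
The Newtonian form of this differential equation was used by
\citet{Hansen2007} and \citet{Host2009}.

\subsection{The Case of Vanishing Radial Pressure}
\label{sec:cluster}

For $p_r=0$, Equation~(\ref{eq:master}) gives $\sigma^2=v^2$, the familiar
Einstein-cluster identity $p_t=\rho v^2/2$ \citep{BH2007a}. A polytrope then
requires $v^2=2K\rho^{\gamma-1}$, so any nearly flat curve returns
$\gamma\approx1$.

No exact polytrope of this kind exists for NGC~5055. By Table~\ref{tab:nodes},
the speed at 1~kpc recurs between 15 and 25~kpc. For any strictly decreasing
density this forces $\gamma=1$, and hence a constant $v$, contrary to
Equation~(\ref{eq:fit}).

\subsection{Admissible Equations of State}
\label{sec:crit}

Let $\rho>0$, $v$ and $P$ be continuous on $[r_1,r_2]$. We call $P$
\emph{admissible} if it is the mean pressure of stresses satisfying
Equations~(\ref{eq:tov}) and (\ref{eq:pos}).

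\medskip\noindent\textbf{Result 1.} \emph{The pressure $P$ is admissible if and
only if, for all $s,t\in[r_1,r_2]$ in either order,}
\begin{equation}
T(s)+\int_s^t(T-W)\,\dd\ln r\ \ge\ 0 .
\label{eq:crit}
\end{equation}

To prove this, write $F(r)=\int_{r_1}^r(T-W)\,\dd\ln r$. The solutions of the
differential equation in (\ref{eq:master}) are $Y=C+F$. They satisfy
$0\le Y\le T$ precisely when
\begin{equation}
\max_t\,[-F(t)]\ \le\ C\ \le\ \min_s\,[T(s)-F(s)].
\label{eq:C}
\end{equation}
Such a $C$ exists exactly when (\ref{eq:crit}) holds. Equation~(\ref{eq:C})
also lists all the allowed anisotropy profiles, since $p_r/3P=Y/T$.

For a polytrope, $T=K\tau$ with $\tau=8\pi e^\Phi r^3\rho^\gamma$, and
(\ref{eq:crit}) is linear in $K$. The admissible values are therefore exactly
$K_-\le K\le K_+$, where
\begin{align}
K_-&=\sup_{s<t}\frac{\int_s^tW\,\dd\ln r}{\tau(s)+\int_s^t\tau\,\dd\ln r},
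\label{eq:Km}\\
K_+&=\inf_{t<s}\frac{\int_t^sW\,\dd\ln r}{\int_t^s\tau\,\dd\ln r-\tau(s)} .
\label{eq:Kp}
\end{align}
The infimum runs over pairs with a positive denominator, and $K_+=\infty$ if
there are none. A halo with $K<K_-$ is too cold to carry its weight. One with
$K>K_+$ builds up more radial pressure than its total pressure can accommodate.

Three radii $t_1<s<t_2$ can exclude an index for all $K$ at once. With $u=T(s)$
and $g=T/T(s)$, Equation~(\ref{eq:crit}) requires
\begin{align}
u\Big[\int_{t_1}^s g\,\dd\ln r-1\Big]&\le\int_{t_1}^sW\,\dd\ln r,
\label{eq:in}\\
u\Big[\int_s^{t_2}g\,\dd\ln r+1\Big]&\ge\int_s^{t_2}W\,\dd\ln r.
\label{eq:out}
\end{align}
Suppose that $\rho$ decreases outwards and that no $u>0$ satisfies both
inequalities for the index $\gamma$. Any law with
$\dd\ln P/\dd\ln\rho\ge\gamma$ raises $g$ for $r<s$ and lowers it for $r>s$,
which tightens both. Hence \emph{the same three radii exclude every stiffer
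equation of state}, polytropic or not.

\subsection{Maximal Extent of a Flat Rotation Curve}
\label{sec:flat}

Let $\rho\propto r^{-\alpha}$ with $\alpha>0$. If $v$ is constant, then
$e^\Phi\propto r^{v^2}$, and a polytrope has $T\propto r^A$ and $W\propto r^B$
with
\begin{equation}
A=3+v^2-\gamma\alpha,\qquad B=3+v^2-\alpha .
\end{equation}
In the weak field we may allow $v\propto r^n$, in which case $A=3-\gamma\alpha$
and $B=3-\alpha+2n$. Define
\begin{equation}
Y_*(x)=\frac1{1-A}\Big(1+\frac{x^A-1}{A}\Big)-\frac{x^B-1}{B},
\label{eq:Ystar}
\end{equation}
where $(x^A-1)/A$ means $\ln x$ if $A=0$, and likewise for $B$.

\medskip\noindent\textbf{Result 2.} \emph{Let $A<\min(1,B)$. Then $Y_*$ has
exactly two zeros, $x_-<1<x_+$. A polytrope of index $\gamma$ is admissible on
$[r_1,r_2]$ for some $K$ if and only if}
\begin{equation}
r_2/r_1\le X\equiv x_+/x_- .
\end{equation}
\emph{The same upper limit holds for every law with
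$\dd\ln P/\dd\ln\rho\ge\gamma$.}\medskip

We first locate the zeros. We have $Y_*(1)>0$, and $xY_*'=x^A/(1-A)-x^B$
changes sign once, from positive to negative. As $x\to0$, $Y_*$ tends to
$-\infty$ if $A\le0$ and to $1/B-1/A$ if $A>0$. As $x\to\infty$, it tends to
$-\infty$ if $B\ge0$ and to $1/B-1/A$ if $B<0$. In both finite cases $A$ and $B$
have the same sign, so $1/B-1/A<0$. There are thus exactly two zeros, and $Y_*$
is positive only between them.

For sufficiency, put $x=x_-r/r_1$ and normalise so that $W=x^B$. Choose $K$ so
that $T=x^A/(1-A)$. Then $Y_*$ solves the differential equation in
(\ref{eq:master}). The difference $Z=T-Y_*$ obeys $Z(1)=0$ and $xZ'=x^B-x^A$, so
its minimum is at $x=1$. Hence $0\le Y_*\le T$ on $[x_-,x_+]$. This extremal
halo has $p_r=0$ at both ends and $p_t=0$ at $x=1$.

For necessity, suppose $r_2/r_1>X$. Choose $s$ with $r_1/s<x_-$ and $r_2/s>x_+$,
normalise $W(s)=1$, and take $t_1=r_1$ and $t_2=r_2$. The inequality
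$Y_*(r_1/s)<0$ says that (\ref{eq:in}) fails at $u=1/(1-A)$, and hence for every
larger $u$. The inequality $Y_*(r_2/s)<0$ says that (\ref{eq:out}) fails at that
$u$, and hence for every smaller one. No $u$ remains. The extension to stiffer
laws follows from Section~\ref{sec:crit}.

A self-gravitating weak-field halo with a flat curve has $\alpha=2$, so $B=1$
and $A=1-\kappa$ with $\kappa=2(\gamma-1)$. For $\gamma>1$, the zeros solve
\begin{equation}
x^{1-\kappa}=\kappa(1-\kappa)\,x+\kappa^2 ,
\label{eq:roots}
\end{equation}
or $x-\ln x=2$ when $\kappa=1$. For the BEC they are $1\pm1/\sqrt2$, and for
$\gamma=5/4$ they are $(2\pm\sqrt3)^2$. Table~\ref{tab:X} gives further values.
For $\gamma\le1$ there is no such limit. Indeed, take $K$ large enough that
$T\ge W$, and set $Y(r_1)=0$. Then both $Y$ and $T-Y$ are non-decreasing.

\begin{table}
\centering
\caption{Largest ratio of outer to inner radius over which a polytrope of any
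anisotropy sustains a flat curve with $\rho\propto r^{-2}$.}
\label{tab:X}
\begin{tabular}{cccccccc}
\hline
$\gamma$ & $6/5$ & $5/4$ & $4/3$ & $3/2$ & $5/3$ & $2$ & $3$\\
$X$ & 629 & 194 & 62.0 & 19.8 & 11.0 & 5.83 & 2.84\\
\hline
\end{tabular}
\end{table}

In the Newtonian limit, the upper bound does not need spherical symmetry. Let
$\Pi$ be a positive semidefinite stress tensor with
$\nabla\cdot\Pi=-\rho\nabla\Phi$. The divergence theorem for
$\Pi\cdot\mathbf{x}$ gives
\begin{equation}
\frac{\dd}{\dd\ln r}\oint r^3\Pi_{rr}\,\dd\Omega
=\oint r^3(\mathrm{tr}\,\Pi-\rho\,r\partial_r\Phi)\,\dd\Omega .
\end{equation}
Since $0\le\Pi_{rr}\le\mathrm{tr}\,\Pi=3P$, this is Equation~(\ref{eq:master})
for the angular integrals. The bound $r_2/r_1\le X$ therefore also holds for
flattened or triaxial haloes in which $\rho$ and $r\partial_r\Phi$ are powers of
$r$ multiplied by positive functions of angle.

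\section{Physical Analysis}
\label{sec:phys}

\subsection{Density and Pressure Profiles}

We return to the units of Section~\ref{sec:fit}. In the weak field, a polytrope
has $\sigma^2=kD^{\gamma-1}$ for a constant $k$, and
\begin{equation}
T=\sigma^2M\,\frac wv,\qquad \dd Y=(\sigma^2-v^2)\,\dd M .
\label{eq:weak}
\end{equation}
Relativistic corrections are restored in Section~\ref{sec:gr}. With lengths in
kpc, the geometric density is $8.854\times10^{-9}D$. Inserting the constants of
SHR in Equation~(\ref{eq:poly}) then gives
\begin{equation}
\sigma_{\rm S}^2=4.416\,D^{-0.09}.
\label{eq:SHR}
\end{equation}

SHR quote their stellar mass only in normalised units, so it cannot be
subtracted as published. However, their results are recovered without
subtraction. For $p_r=0$ and the density $D$, the local normalisation
$v^2\rho^{0.09}/2$ equals $4.3$, $2.8$, $2.2$ and $2.0$ times $10^{-8}$ at 1,
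15, 25 and 35~kpc. They report about $4.5\times10^{-8}$ in the inner halo and
$(2$--$2.5)\times10^{-8}$ in the outer halo. We therefore use $D$ as the
density of the effective fluid, and state separately which conclusions survive
a baryon subtraction.

\medskip\noindent\textbf{Result 3.} \emph{For the curve (\ref{eq:fit}) on $I$,
and with arbitrary anisotropy, the following hold.}

\noindent\emph{(a) No weak-field halo has $\dd\ln P/\dd\ln\rho\ge1.3$
throughout $I$.}

\noindent\emph{(b) Every weak-field polytrope with $\gamma\le0.7$ has
$\sigma>500\,\mathrm{km\,s^{-1}}$ at 35~kpc.}

\noindent\emph{(c) For every $\gamma\in[0.9,1.1]$ there is an exact polytropic
solution of the field equations with this rotation curve and $p_r,p_t>0$. For
$\gamma=0.91$ one may take $K=4.63\times10^{-8}$.}

\subsection{Excluded Equations of State}

Put $H(t,s)=\int_t^sD^{\gamma-1}\dd M$ and $S=s^3D(s)^\gamma$. When
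$H(t_1,s)>S$, Equations~(\ref{eq:in}) and (\ref{eq:out}) read
\begin{equation}
\frac{J(t_2)-J(s)}{H(s,t_2)+S}\ \le\ k\ \le\
\frac{J(s)-J(t_1)}{H(t_1,s)-S}.
\label{eq:kk}
\end{equation}
On a cell $[r_i,r_{i+1}]$ of mass $\Delta M$, let
$\bar D=3\Delta M/(r_{i+1}^3-r_i^3)$. For $\gamma\ge1$, Jensen's inequality and
the monotonicity of $D$ give
\begin{equation}
\bar D^{\gamma-1}\Delta M\le H(r_i,r_{i+1})\le D(r_i)^{\gamma-1}\Delta M .
\end{equation}

Take $\gamma=1.3$ and $(t_1,s,t_2)=(0.1,1,35)$. The seven inner cells contribute
at least $1.119$, $1.319$, $1.219$, $1.060$, $0.922$, $1.557$ and $1.341$, to
the precision shown. The eight outer cells contribute at most $3.29$, $2.79$,
$5.06$, $13.35$, $8.00$, $5.76$, $6.91$ and $5.30$. With $S=6.368$,
Equation~(\ref{eq:kk}) demands both $k\le5.3$ and $k\ge7.2$. This contradiction,
extended to stiffer laws, proves (a).

Table~\ref{tab:excl} repeats the test under weaker hypotheses. All
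$\gamma\ge3/2$ are excluded without using the central kiloparsec, and all
$\gamma\ge2$ without using the central 3~kpc. In the last row the dark density
is $q(r)D$, where $q$ is any function with $1/4\le q\le1$. We multiply
$H(t_1,s)$ by $1/16$ and the outer increment of $J$ by $1/4$, and put $q=1$ in
the other terms. Thus the BEC remains excluded under any baryon subtraction
that leaves a quarter of the local density.

\begin{table*}
\centering
\caption{Bounds entering Equation~(\ref{eq:kk}). In each row the two
requirements on $k$ are contradictory.}
\label{tab:excl}
\begin{tabular}{lcccccccc}
\hline
$\gamma$ & $(t_1,s,t_2)$ & $H(t_1,s)\ge$ & $S$ & $H(s,t_2)\le$ &
$J(s)-J(t_1)\le$ & $J(t_2)-J(s)\ge$ & $k\le$ & $k\ge$\\
\hline
1.3 & $(0.1,1,35)$ & 8.53 & 6.368 & 50.5 & 11.24 & 410.7 & 5.3 & 7.2\\
1.5 & $(1,10,35)$ & 21.7 & 6.834 & 7.60 & 181.7 & 238.9 & 12.3 & 16.5\\
2 & $(3,10,35)$ & 4.39 & 1.297 & 0.993 & 143.5 & 238.9 & 47 & 104\\
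2, $q\ge1/4$ & $(0.1,15,35)$ & 7.01 & $\le0.509$ & 0.432 & 261.7 & 44.2 & 41 &
46\\
\hline
\end{tabular}
\end{table*}

For (b), note that $\sigma^2$ increases outwards when $\gamma<1$.
Equation~(\ref{eq:out}) with $s=0.1$ and $t_2=0.5$ then gives
\begin{equation}
\sigma^2(0.5)\ge\frac{J_-(0.5)}{0.1^3D(0.1)+M(0.5)-M(0.1)}>1.84 .
\end{equation}
Since $D(0.5)/D(35)>7190$, every $\gamma\le0.7$ has
$\sigma^2(35)>1.84\times7190^{0.3}>26$. This proves (b).

Such a halo is not bound. If $v\le1.8$ beyond 35~kpc and the mass ends within
$R\le600$~kpc, then the squared escape speed at 35~kpc is at most
$2(1.8)^2[1+\ln(R/35)]<25$.

\subsection{Exact Polytropic Haloes}
\label{sec:exist}

We construct the solutions in (c) from
\begin{equation}
Y(r)=\sigma^2(0.1)M(0.1)+\int_{0.1}^r\sigma^2\,\dd M-J(r).
\label{eq:Y}
\end{equation}
In each case we show that $\sigma^2\ge v^2$, so that $Y\ge Y(0.1)>0.05$, and
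that $T-Y\ge0.05M$.

\textit{Indices $0.9\le\gamma\le1$.} Consider any non-decreasing $\sigma^2$ with
$v^2\le\sigma^2\le10$. The first two terms of Equation~(\ref{eq:Y}) sum to at
most $\sigma^2M$, so
\begin{equation}
\frac{T-Y}{M}\ge\sigma^2\Big(\frac wv-1\Big)+\frac JM .
\label{eq:soft}
\end{equation}
For $r\le0.4$, Table~\ref{tab:exist} gives $w/v>1.43$, and the right side
exceeds $0.3$. For $0.4\le r\le r_p$ we have $w\ge v$, and it is at least
$1.63$. For $r\ge r_p$, Equations~(\ref{eq:bounds}) and (\ref{eq:JM}) make it at
least $3.72-3.5=0.22$. Every such law is therefore admissible.

The SHR law belongs to this class. In Table~\ref{tab:nodes}, $\sigma_{\rm S}^2$
at the left end of each cell exceeds $v^2$ at both ends, and
$\sigma_{\rm S}^2<7.62$. For any $\gamma\in[0.9,1]$, the law
$\sigma^2=9\,[D/D(35)]^{\gamma-1}$ also belongs to it, because
$9\ge\sigma^2\ge4.91D^{-0.1}>\sigma_{\rm S}^2$ on $I$.

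\textit{Indices $1<\gamma\le1.1$.} Put $\epsilon=\gamma-1$ and choose
\begin{equation}
\sigma^2=v^2(r_p)\,[D/D(15)]^{\epsilon}.
\end{equation}
Clearly $\sigma^2\ge v^2$ for $r\le15$. The same holds further out, since
$\sigma^2(25)\ge4.12>v^2(15)$ and $\sigma^2(35)\ge3.89>v^2(25)$.

Now $\sigma^2=k(vw)^\epsilon r^{-2\epsilon}\le k\,5.6^\epsilon r^{-2\epsilon}$.
Let $\hat v$ be the largest speed inside $r$. Integrating by parts, and using
$M/r=v^2$, we find
\begin{multline}
0.1^{-2\epsilon}M(0.1)+\int_{0.1}^r r^{-2\epsilon}\dd M\\
\le r^{-2\epsilon}M\Big[1+\frac{2\epsilon}{1-2\epsilon}\,
\frac{\hat v^2}{v^2}\Big].
\end{multline}
For $\epsilon\le0.1$ it follows that
\begin{gather}
\frac{T-Y}{M}\ge\frac JM-\sigma^2\Big(\Lambda-\frac wv\Big),\label{eq:stiff}\\
\Lambda=\Big(\frac{5.6}{vw}\Big)^{0.1}\Big(1+\frac{\hat v^2}{4v^2}\Big).
\end{gather}

Table~\ref{tab:exist} bounds each factor, as follows. Inside 1~kpc, the disc
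term of $rv'$ is at least its value at the left end of the cell. The halo term
$c\eta e^{-\eta}$ is at least its smaller end value. These bound $w/v$, and
$vw=v^2(w/v)$; in the first cell we use $vw\ge vc$ instead. On $[1,r_p]$ we use
$w\ge v$. Beyond $r_p$, $w$ is at least its smaller end value, except on
$[15,25]$, where we use Equation~(\ref{eq:bounds}). The negative entry in the
first row uses $\sigma^2\ge v^2(r_p)$.

In every row the right side of Equation~(\ref{eq:stiff}) is at least $0.05$, as
required.

\begin{table}
\centering
\caption{Bounds valid for all $0<\epsilon\le0.1$. Here
$E=\sigma^2(\Lambda-w/v)$.}
\label{tab:exist}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{ccccccc}
\hline
Cell & $w/v\ge$ & $vw\ge$ & $\Lambda\le$ & $\sigma^2\le$ & $E\le$ & $J/M\ge$\\
\hline
0.1--0.4 & 1.438 & 1.507 & 1.426 & 11.98 & $-0.05$ & 0\\
0.4--0.6 & 1.226 & 3.52 & 1.310 & 9.92 & 0.84 & 1.63\\
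0.6--1 & 1.103 & 3.66 & 1.305 & 9.12 & 1.85 & 2.21\\
1--$r_p$ & 1 & 3.64 & 1.306 & 8.24 & 2.53 & 2.76\\
$r_p$--10 & 0.799 & 3.60 & 1.318 & 5.76 & 2.99 & 3.97\\
10--15 & 0.659 & 2.76 & 1.384 & 5.12 & 3.72 & 4.08\\
15--25 & 0.664 & 2.45 & 1.452 & 4.60 & 3.63 & 3.88\\
25--35 & 0.759 & 2.52 & 1.469 & 4.60 & 3.27 & 3.72\\
\hline
\end{tabular}
\end{table}

\subsection{Relativistic Solutions, Energy Conditions and Causality}
\label{sec:gr}

It remains to pass to exact solutions. In geometric units put $y=4\pi r^3p_r$,
so that $m=(rv^2-y)/(1+2v^2)$. Equations~(\ref{eq:einstein}) and (\ref{eq:tov})
are equivalent to
\begin{align}
y'&=4\pi r^2(3P-\rho v^2)-v^2y/r,\label{eq:y}\\
4\pi r^2[(1+v^2)\rho+3P]&=(rv^2)'-2m(v^2)'+v^2y/r.\label{eq:rho}
\end{align}
For $\gamma>0$, the left side of Equation~(\ref{eq:rho}) increases from zero to
infinity with $\rho$. It therefore fixes $\rho$ as a smooth function of $(r,y)$
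wherever the right side is positive, and Equation~(\ref{eq:y}) becomes a regular
first-order equation. We solve it with the initial value of
Equation~(\ref{eq:Y}) and $\Phi(0.1)=0$.

For our solutions, $v^2<5.2\times10^{-7}$ and $\sigma^2<1.4\times10^{-6}$ in
these units, and $|rv'|<w/2$. As long as $0\le Y\le T$, Equation~(\ref{eq:rho})
shows that $\rho$ differs from its weak-field value by less than four parts in
$10^6$. The factor $e^\Phi$ differs from unity by a similar amount. Hence $T$
and $W$ change by less than one part in $10^5$.

In the units of Section~\ref{sec:fit}, $Y$ then changes by less than
$2\times10^{-4}M<0.03$, and $T$ by less than $4\times10^{-4}M$. Both changes are
inside the margins of Section~\ref{sec:exist}. The exact solution can thus never
reach $Y=0$ or $Y=T$, and it extends across $I$. This completes the proof of
(c). The same estimate puts the corrections to (a) and (b) below one part in
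$10^4$ for $\sigma\le1000\,\mathrm{km\,s^{-1}}$, which is what we mean by a
weak-field halo.

The solutions have $p_r,p_t>0$ and $p_r+2p_t<2\times10^{-6}\rho$. The null,
weak, strong and dominant energy conditions follow at once. The effective sound
speed obeys $0<\dd P/\dd\rho=\gamma\sigma^2/3\ll1$.

\section{Warm Dark Matter Interpretation}
\label{sec:wdm}

\subsection{Relation to Previous Halo Studies}

Earlier constraints fix the form of the stress tensor. \citet{Barranco2015} and
\citet{Perkovic2023} reconstruct an isotropic pressure from rotation curves, and
\citet{ElZant2015} excludes a class of isotropic barotropes from flat or falling
curves. \citet{Bharadwaj2003} allow anisotropy within specified linear equations
of state. Isotropic polytropes with $\gamma=1.05$ \citep{deVega2014} and
$\gamma=3/2$ \citep{Naeem2026} have also been put forward as halo models.

The closest method is that of \citet{Hansen2007} and \citet{Host2009}. They take
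$\sigma^2(r)$ from the temperature of cluster gas, solve for the anisotropy, and
check that the outcome is physical. Positivity of pressures has also long been
used to bound gravitational potentials \citep{Dejonghe1992}. We use the same
positivity to characterise the equations of state themselves. To our knowledge,
the interval (\ref{eq:Km})--(\ref{eq:Kp}), the sharp range $X$ and the
anisotropy-independent limits of Result~3 are new.

\subsection{Universality of the Equation of State}

SHR asked whether all galaxies share the same $K$ and $\gamma$. For isotropic
fluids, a common law is already known to be in difficulty
\citep{Barranco2015,Deng2018}. The following argument covers every barotropic
law $P(\rho)$ and every anisotropy profile.

Let the dark density be $q(r)D$, and assume only that $0<q(10)\le q(r)\le1$ on
$[10,35]$. That is, the local dark fraction does not drop below its value at
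10~kpc. Let $\sigma_{\max}$ be the largest $\sigma$ in this shell, and put
$\mu=\int_{10}^{35}q\,\dd M\ge68.8\,q(10)$. Equation~(\ref{eq:out}) gives
\begin{equation}
\sigma_{\max}^2\ge\frac{v^2(35)\,\mu}{\mu+10^3q(10)D(10)}>2.11 .
\end{equation}
Any barotropic law for the dark matter of NGC~5055 must therefore have
$\sigma>145\,\mathrm{km\,s^{-1}}$ at some density $\rho_*$. This density is at
most the total density at 10~kpc, $6.7\times10^{-3}\,M_\odot\,\mathrm{pc^{-3}}$.

Now consider a second halo whose density falls continuously from above this
value towards zero. It passes through $\rho_*$. If it obeys the same law and its
particles are bound, its central escape speed must exceed
$145\,\mathrm{km\,s^{-1}}$.

The bright dwarf spheroidals of the Milky Way fail this test. Several have
central dark densities above $0.1\,M_\odot\,\mathrm{pc^{-3}}$ \citep{Read2019},
and their peak circular speeds are inferred to be
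$\lesssim25\,\mathrm{km\,s^{-1}}$ \citep{BK2012}. For a Navarro--Frenk--White
profile, the central escape speed is $3.04$ times the peak circular speed, and
so about half of what is needed. Hence no single law $P(\rho)$ describes both
these dwarfs and NGC~5055.

\subsection{Particle Physics Candidates}

Thermal warm dark matter has a finite maximum phase-space density $f_{\max}$,
which collisionless evolution cannot increase \citep{TG1979}. Write
$\sigma_r^2=p_r/\rho$ and $\sigma_t^2=p_t/\rho$, and divide each velocity
component by its dispersion. The rescaled distribution has mean square speed 3
and is bounded by $f_{\max}\sigma_r\sigma_t^2$. At fixed mass, a uniformly
filled ball minimises the mean square speed, and a ball of radius $u_0$ has mean
square speed $3u_0^2/5$. Thus $u_0^2\le5$, which gives the anisotropic form of
the usual phase-space bound,
\begin{equation}
\rho\le\frac{4\pi}{3}\,5^{3/2}f_{\max}\,\sigma_r\sigma_t^2 .
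\label{eq:pauli}
\end{equation}
A halo with $p_r=0$ violates it for every finite $f_{\max}$. Radial pressure is
therefore required by the warm interpretation itself.

For the SHR law, the solution (\ref{eq:Y}) has
$\sigma_r^2=Y/(rvw)\ge0.199/196$, so $\sigma_r>3.1\,\mathrm{km\,s^{-1}}$.
Equation~(\ref{eq:soft}) gives
\begin{equation}
2\sigma_t^2\ge\sigma^2\Big(1-\frac vw\Big)+\frac JM\,\frac vw .
\end{equation}
On the three ranges used there, this is at least $0.84$, $1.63$ and $1.05$. With
$\rho<33\,M_\odot\,\mathrm{pc^{-3}}$, Equation~(\ref{eq:pauli}) holds throughout
$I$ once
$f_{\max}\ge5.5\times10^{-5}\,M_\odot\,\mathrm{pc^{-3}}(\mathrm{km\,s^{-1}})^{-3}$.
The Pauli limit for a fermion of mass $m_\chi$ with two spin states is
$1.0\times10^{-3}(m_\chi/\mathrm{keV})^4$ in these units. The solution therefore
passes this necessary test for all $m_\chi\ge0.5$~keV.

This does not favour keV masses. The collisionless equations involve only the
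distribution of mass in phase space, so an equilibrium allowed for one particle
mass is allowed for every larger one. The pressure comes from orbital motion,
which cold dark matter also possesses. Phase-space arguments give only lower
limits on $m_\chi$, and these are best obtained from dwarfs \citep{Alvey2021}.

\subsection{Limitations}

Results~1 and 2 are sharp at the level of stress tensors. Their exclusions apply
to collisionless matter, but we have not constructed distribution functions for
the admissible haloes or examined their stability. Throughout, $P$ is the total
mean stress. A condensate core inside an envelope supported by random motions
does not obey a single law of this kind and is not excluded.

Result~3 concerns the best-fitting curve on the observed shell, and we have not
propagated observational errors. Its numerical thresholds refer to the dynamical
density. A calibrated baryon model would shift them, and could weaken them
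considerably if stars dominate the inner galaxy. Our hand bounds also leave
$0.7<\gamma<0.9$ and $1.1<\gamma<1.3$ undecided, although
Equations~(\ref{eq:Km}) and (\ref{eq:Kp}) reduce these cases to quadratures.

\section{Conclusions}
\label{sec:concl}

We have determined what a rotation curve implies for the halo equation of state
when the anisotropy is left free.

\textit{(i) General criterion.} Equation~(\ref{eq:crit}) is necessary and
sufficient for a mean pressure to be admissible. For each polytropic index it
gives the complete interval of allowed $K$.

\textit{(ii) Flat curves.} A self-gravitating polytrope with $\gamma>1$ sustains
a flat curve over at most a factor $X$ in radius, fixed by
Equation~(\ref{eq:roots}). The limit is attained. It also bounds all stiffer
laws and scale-free haloes of any shape.

\textit{(iii) The index of NGC~5055.} For the dynamical density, a bound
polytropic halo must have $0.7<\gamma<1.3$. The BEC is excluded for any dark
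fraction of at least one quarter.

\textit{(iv) Exact haloes.} Every index from $0.9$ to $1.1$ reproduces the
fitted curve exactly. This includes the law of SHR with its original constants,
which cannot be exact when $p_r=0$.

\textit{(v) Nature of the dark matter.} No barotropic law is common to NGC~5055
and the bright dwarf spheroidals. The polytropic index describes the equilibrium
of an individual halo and sets no upper limit on the particle mass.

The criterion needs only a rotation curve and a density profile, so it can be
applied directly to galaxy samples with calibrated baryon models.

\section*{Data Availability}

No new data were produced. The fit parameters are those published by SHR.

\end{document}
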